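\documentclass[reqno,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}

\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\pvd}{pvd}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\modules}{mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\EG}{EG}
\DeclareMathOperator{\SEG}{SEG}
\newcommand{\EGp}{\EG^\circ}
\newcommand{\EGb}{\EG^\bullet}
\newcommand{\EGr}{\EG^\bullet_{\mathrm{rig}}}
\newcommand{\SEGp}{\SEG^\circ}
\newcommand{\SEGb}{\SEG^\bullet}
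\newcommand{\kk}{\mathbf{k}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ol}{\overline}

\title[Exchange graphs of Verdier quotients]{Exchange graphs of Verdier quotients beyond marked surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study reachable hearts in the Verdier quotient of the 3-Calabi-Yau category of a non-degenerate Jacobi-finite quiver with potential by the category of a full subquiver. Barbieri and Qiu described their exchange graph for quivers from unpunctured surfaces. For an arbitrary quiver, we show that an edge of this graph lifts to a simple tilt exactly when its label is rigid, that the graph of such edges is obtained by contraction on each connected component, and that Koszul duality preserves all edges. The reachable hearts are closed under simple tilts for every subquiver if and only if the quiver has a reddening sequence.
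\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec_intro}

In this paper we compare the tilting theory of the 3-Calabi-Yau category of a quiver with potential with that of its Verdier quotients, without assuming that the quiver comes from a surface.

\medskip
Let $(Q,W)$ be a non-degenerate quiver with potential whose Jacobian algebra $J$ is finite dimensional, and let $\Gamma$ be its complete Ginzburg algebra. A proper subset $I$ of the vertices determines a full subquiver $(Q_I,W_I)$, with Ginzburg algebra $\Gamma_I$, and an idempotent $e=\sum_{j\notin I}e_j$. The perfectly valued and the perfect derived categories form exact sequences running in opposite directions \cite{KaY,BQ},
\[0\to\pvd\Gamma_I\to\pvd\Gamma\to\pvd(e\Gamma e)\to0,\]
\[0\to\per(e\Gamma e)\to\per\Gamma\to\per\Gamma_I\to0.\]
For quivers dual to triangulations, the categories $\pvd(e\Gamma e)$ were attached to collapsed surfaces by Barbieri, M\"oller, Qiu and So \cite{BMQS}. Their exchange graphs are the subject of two theorems of Barbieri and Qiu \cite[Theorems 1.1 and 1.3]{BQ}, whose proofs rest on flipping arcs.

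\medskip
Our goal is to determine what becomes of these two theorems for a general $(Q,W)$. Section \ref{sec_prelim} collects the results that we quote. In Section \ref{sec_duality} we translate from hearts to silting objects, and in Section \ref{sec_paths} we set up the operations on paths of silting objects that replace flips. Section \ref{sec_hearts} describes the exchange graph of the quotient. Section \ref{sec_red} relates it to reddening sequences and to Dynkin quivers. The results are summarized below, and the notation is listed on page \pageref{notation}.

\subsection*{Simple tilts under Verdier quotient}

Let $\EGp(\pvd\Gamma)$ be the graph of hearts that can be reached from $\modules J$ by simple tilts. The hearts compatible with $\pvd\Gamma_I$ span a full subgraph $\EGp(\pvd\Gamma,\pvd\Gamma_I)$. Their quotients span a full subgraph $\EGb(\pvd(e\Gamma e))$ of the exchange graph $\EG(\pvd(e\Gamma e))$. A tilt at a simple object of $\pvd\Gamma_I$ does not change the quotient heart. Contracting the set $E_I$ of these edges, we get a map
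\[\Phi\colon\EGp(\pvd\Gamma,\pvd\Gamma_I)/E_I\longrightarrow\EGb(\pvd(e\Gamma e)).\]
For the quiver of a triangulated surface without punctures, \cite[Theorem 1.1]{BQ} states that
\begin{itemize}
\item[(a)] $\Phi$ is an isomorphism of graphs, and
\item[(b)] $\EGb(\pvd(e\Gamma e))$ is a union of connected components of $\EG(\pvd(e\Gamma e))$.
\end{itemize}
Neither statement holds for all quivers with potential (Examples \ref{ex_annulus} and \ref{ex_markov}). To formulate the general version of (a), let $\EGr(\pvd(e\Gamma e))$ be the subgraph that has all the vertices of $\EGb(\pvd(e\Gamma e))$ and those edges which are labelled by a simple object without self-extensions.

\begin{theorem}[Theorem \ref{thm_quot}]\label{intro_quot}
For every $(Q,W)$ and every $I$, the image of $\Phi$ is $\EGr(\pvd(e\Gamma e))$. Each connected component of $\EGp(\pvd\Gamma,\pvd\Gamma_I)/E_I$ is mapped isomorphically onto a connected component of $\EGr(\pvd(e\Gamma e))$.
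\end{theorem}

The validity of (b) is decided by the quiver alone.

\begin{theorem}[Theorem \ref{thm_red}]\label{intro_red}
Statement \textup{(b)} holds for every $I$ if and only if $Q$ has a reddening sequence.
\end{theorem}

The argument of \cite[Section 5.1]{BQ} takes the arcs outside $I$ to cut the surface into polygons, so that the components of $Q_I$ have mutation type $A$. It turns out that a condition on $Q_I$ is all that is needed.

\begin{theorem}[Theorems \ref{thm_dynkin} and \ref{thm_sharp}]\label{intro_dynkin}\
\begin{enumerate}
\item If each component of $Q_I$ is mutation equivalent to a Dynkin quiver, then \textup{(a)} and \textup{(b)} hold, whatever $(Q,W)$ is.
\item Let $Q$ be connected with at least three vertices. Then \textup{(a)} and \textup{(b)} hold for all quivers with potential in the mutation class of $(Q,W)$ and all $I$ if and only if $Q$ is mutation equivalent to a Dynkin quiver.
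\end{enumerate}
\end{theorem}

One point remains open. Theorem \ref{intro_quot} does not exclude that two different components have the same image. This cannot happen when the silting exchange graph of $\Gamma_I$ is connected, but we have neither a proof nor a counterexample in general (Remark \ref{rmk_open}).

\medskip
Our main tool is a projection of paths of two-term silting objects to a silting reduction \cite{IY}. It is a version of the restriction to subquivers used by Muller \cite{Mu}, and of the relative Bongartz completions of Cao, Wang and Zhang \cite{CWZ}. The rigidity condition is related to the criterion for exchange pairs in \cite[Theorem 7.5]{BMRRT} and \cite[Theorem 5.8]{FG}. Here we must in addition keep track of reachability.

\subsection*{Koszul duality under Verdier quotient}

Let $\SEGb(\per(e\Gamma e))$ be the graph of silting objects of $\per(e\Gamma e)$ that can be completed to a reachable silting object of $\per\Gamma$. A bijection between its vertices and those of $\EGb(\pvd(e\Gamma e))$ is given in \cite{BQ}, and is shown there to respect edges for quivers from surfaces. This restriction can be dropped.

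\begin{theorem}[Theorem \ref{thm_dual}]\label{intro_dual}
For every $(Q,W)$ and every $I$ there is an isomorphism of oriented graphs
\[\EGb(\pvd(e\Gamma e))\simeq\SEGb(\per(e\Gamma e)).\]
\end{theorem}

This is the easiest of our results. We deduce it from the correspondence of Koenig and Yang \cite{KoY}, in the form proved for dg algebras in \cite{AMY,Fu}, and we use it to prove the other three.

\subsection*{Applications}

When (b) holds, every vertex of $\EGb(\pvd(e\Gamma e))$ has $m=|Q_0\setminus I|$ incoming and $m$ outgoing edges. For collapsed surfaces this regularity was proved in \cite{BMQS}. Theorem \ref{intro_red} gives it, for all $I$, when $Q$ is mutation equivalent to an acyclic quiver. By a theorem of Mills \cite{Mi}, it also covers all connected quivers of finite mutation type, except for once-punctured closed surfaces and the type $X_7$. Theorem \ref{intro_dynkin} applies, for example, to subquivers of type $D$ in the quivers of punctured surfaces.

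\section*{List of notation}\label{notation}

\subsubsection*{Categories}
\begin{itemize}
\item $\cT=\per\Gamma$, $\cD=\pvd\Gamma$, and the cluster category $\rho\colon\cT\to\cC=\cT/\cD$
\item $\cV=\pvd\Gamma_I\subset\cD$, and $\pi\colon\cD\to\cD/\cV=\pvd(e\Gamma e)$
\item $\cP=\per(e\Gamma e)\subset\cT$, and $q\colon\cT\to\cT/\cP=\per\Gamma_I$
\item $q_U$, the quotient by $\thick U$ for a presilting object $U$
\item $\cH_M$, the heart of a silting object $M$, and $\ol{\cH}$, the quotient of a compatible heart
\end{itemize}

\subsubsection*{Exchange graphs}
\begin{itemize}
\item $\EG(-)$ and $\SEG(-)$, the exchange graphs of hearts and of silting objects
\item $\SEGp$, the component of $\SEG(\cT)$ containing $\Gamma$; its vertices are called \emph{reachable}
\item $\SEGb$, the full subgraph of $\SEG(\cP)$ on the summands of reachable objects
\item $\EGb$ and $\EGr$, short for $\EGb(\pvd(e\Gamma e))$ and $\EGr(\pvd(e\Gamma e))$
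\item $M(Y,N)$ and $\cR$, defined in Section \ref{subsec_pairs}
\end{itemize}

\section{Preliminaries on hearts and silting objects}\label{sec_prelim}

\subsection{Graphs and hearts}

We work over an algebraically closed field $\kk$. Graphs are oriented and have at most one edge from a vertex to another. Paths and connected components ignore the orientation. If $E$ is a set of edges of a graph $G$, the vertices of $G/E$ are the classes of vertices connected by paths in $E$. The edges of $G/E$ are induced by the edges of $G$ outside $E$.

A \emph{heart} is the heart of a bounded t-structure. It is \emph{finite} if it has finite length and finitely many simples. The forward tilt $\mu^\sharp_\cF\cH$ at a torsion-free class $\cF$ is the heart whose aisle consists of the objects $X$ in the aisle of $\cH$ with $\Hom(X,\cF)=0$. If $\cF$ is the extension closure $\langle S\rangle$ of a simple object, we write $\mu^\sharp_S\cH$ and speak of a \emph{simple tilt}. We do not require $S$ to be \emph{rigid}, that is, to satisfy $\Ext^1(S,S)=0$. The graph $\EG$ has all hearts as vertices, and an edge $\cH\to\mu^\sharp_S\cH$ labelled by $S$ for each simple tilt.

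A heart $\cH$ is \emph{compatible} with a thick subcategory $\cV$ if $\cH\cap\cV$ is both a heart of $\cV$ and a Serre subcategory of $\cH$. The quotient by $\cV$ then has a unique bounded t-structure for which the quotient functor is t-exact, and its heart is $\ol{\cH}=\cH/(\cH\cap\cV)$; see \cite[Section 2.3]{BQ}. A finite heart is compatible with $\cV$ exactly when some set of its simples generates $\cV$ as a thick subcategory.

\subsection{Silting objects}

Let $\cU$ be a Hom-finite Krull--Schmidt triangulated category. An object $U$ is \emph{presilting} if $\Hom(U,U[d])=0$ for all $d>0$, and \emph{silting} if also $\thick U=\cU$. We assume that $\cU$ has a silting object. Presilting objects with the same additive closure are identified, and represented by a basic object. We say that $M$ \emph{contains} $U$ if $U\in\add M$.

We recall some facts from \cite{AI}. A silting object is maximal among presilting objects, and its indecomposable summands form a basis of $K_0(\cU)$. Silting objects are ordered by setting $M\geq N$ if $\Hom(M,N[d])=0$ for all $d>0$. Let $M=M_j\oplus U$ be silting, with $M_j$ indecomposable. The \emph{forward mutation} $\mu^\sharp_jM=M_j^\sharp\oplus U$ is defined by the triangle
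\begin{equation}\label{eq_mut}
M_j\xrightarrow{\ a\ }B\longrightarrow M_j^\sharp\xrightarrow{\ \epsilon\ }M_j[1],
\end{equation}
where $a$ is a minimal left $\add U$-approximation. The backward mutation $\mu^\flat_jM$ is defined dually, and the two operations are mutually inverse. The graph $\SEG(\cU)$ of forward mutations is the Hasse quiver of the order.

\begin{theorem}[{\cite[Theorems 3.1 and 3.7, Corollary 3.8]{IY}}]\label{thm_IY}
Let $U$ be presilting, and let $\cZ$ consist of the objects $X$ with $\Hom(U,X[d])=0=\Hom(X,U[d])$ for all $d>0$. The functor $q_U\colon\cU\to\cU/\thick U$ induces an equivalence $\cZ/[\add U]\simeq\cU/\thick U$. It also induces an isomorphism from the poset of silting objects containing $U$ to the poset of silting objects of $\cU/\thick U$.
\end{theorem}

We use three consequences. Let $M$ be a silting object containing $U$.
\begin{itemize}
\item[(R1)] The functor $q_U$ is full on $\add M$.
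\item[(R2)] If $U\oplus X$ is presilting and $q_UM$ contains $q_UX$, then $M$ contains $X$.
\item[(R3)] The full subgraph of $\SEG(\cU)$ on the objects containing $U$ is mapped by $q_U$ isomorphically onto $\SEG(\cU/\thick U)$.
\end{itemize}
The first two follow from the equivalence. For (R3), note that if $M\geq L\geq N$ and both $M$ and $N$ contain $U$, then $L\oplus U$ is presilting, so $L$ contains $U$.

Given a silting object $L$, an object is \emph{$L$-two-term} if it lies in $\add L*\add L[1]$.

\begin{theorem}[{\cite[Section 3]{AIR}, \cite{IJY}}]\label{thm_AIR}
Let $n$ be the rank of $K_0(\cU)$. An $L$-two-term presilting object with $n$ non-isomorphic indecomposable summands is silting. Two $L$-two-term silting objects with at least $n-1$ such summands in common are equal or adjacent in $\SEG(\cU)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem B]{Fu}, \cite{AMY}}]\label{thm_ST}
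Let $\Lambda$ be a non-positive dg algebra with finite dimensional cohomology in each degree. For a silting object $M$ of $\per\Lambda$, the conditions $\Hom(M,X[d])=0$ for $d>0$, respectively $d<0$, define a bounded t-structure on $\pvd\Lambda$. The functor $\Hom(M,-)$ identifies its heart $\cH_M$ with $\modules\End M$. The map $M\mapsto\cH_M$ is a bijection onto the set of finite hearts, and the order on silting objects corresponds to inclusion of aisles.
\end{theorem}

In particular each indecomposable summand $M_j$ has a \emph{dual} simple $S_j\in\cH_M$, and $\dim\Hom(M_j,X[d])$ is the multiplicity of $S_j$ in the $d$-th cohomology of $X$.

\subsection{Categories from quivers with potential}\label{subsec_qp}

From now on $(Q,W)$ is non-degenerate and Jacobi-finite, with $n$ vertices, and we use the list of notation above. We put $P_j=e_j\Gamma$. The category $\cT$ is Hom-finite and Krull--Schmidt, and it contains $\cD$ \cite{Am,KeY}. Hence Theorem \ref{thm_ST} applies to $\Gamma$, $\Gamma_I$ and $e\Gamma e$.

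We identify $\per(e\Gamma e)$ with $\cP=\thick(e\Gamma)$. Then $\cV=\cD\cap\cP^\perp$, and by adjunction
\begin{equation}\label{eq_adj}
\Hom(Y,X)=\Hom(Y,\pi X),\qquad\Hom(M,X')=\Hom(qM,X')
\end{equation}
for $Y\in\cP$, $X\in\cD$, $M\in\cT$ and $X'\in\cV$; see \cite{KaY} and \cite[Section 3]{BQ}.

By \cite{KeY}, each reachable silting object $M$ is the image of the free module under an equivalence $\per\Gamma(Q',W')\simeq\cT$, where $(Q',W')$ is obtained from $(Q,W)$ by mutations. So the quiver of $\End M$ has no loops and no $2$-cycles. If $R$ and $S$ are distinct simples of $\cH_M$, then by \cite[Section 5]{KQ}
\begin{equation}\label{eq_stay}
\Ext^1(R,S)=0\quad\Longrightarrow\quad R\text{ is simple in }\mu^\sharp_S\cH_M.
\end{equation}

\begin{theorem}[{\cite[Section 2]{Am}, \cite[Section 5]{IY}}]\label{thm_Amiot}
The category $\cC$ is Hom-finite and $2$-Calabi-Yau. For every silting object $L$ of $\cT$, the functor $\rho$ restricts to an equivalence $\add L*\add L[1]\simeq\cC$. An $L$-two-term object $X$ is presilting if and only if $\Hom_\cC(\rho X,\rho X[1])=0$.
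\end{theorem}

Thus each object of $\cC$ has a unique \emph{$L$-two-term lift}. We call an object of $\cC$ \emph{reachable} if it lies in $\add\rho M$ for some $M\in\SEGp$.

A \emph{reddening sequence} for $Q$ is a sequence of mutations of the framed quiver after which all vertices are red. Mutation sequences of $Q$ correspond to paths of $\Gamma$-two-term silting objects starting at $\Gamma$, and a sequence is reddening exactly when its path ends at $\Gamma[1]$; see \cite{BY,DK}. We use only this description.

\section{Simple-projective duality}\label{sec_duality}

\subsection{Duality for $\pvd(e\Gamma e)$ and $\per(e\Gamma e)$}

The next statement is essentially known \cite{KoY,AMY}. We include the proof because non-rigid simples matter in this paper.

\begin{prop}\label{prop_graph}
For $\Lambda$ as in Theorem \ref{thm_ST}, the map $M\mapsto\cH_M$ is an isomorphism from $\SEG(\per\Lambda)$ onto a union of connected components of $\EG(\pvd\Lambda)$. Mutation at a summand corresponds to tilting at the dual simple.
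\end{prop}

\begin{proof}
Write $M=M_j\oplus U$ and apply $\Hom(-,X)$ to \eqref{eq_mut}. We find that $X$ lies in the aisle of $\mu^\sharp_jM$ if and only if it lies in the aisle of $M$ and $\Hom(B,X)\to\Hom(M_j,X)$ is surjective. Surjectivity means that the $\End M$-module $\Hom(M,X)$ is generated by $\Hom(U,X)$, that is, that it has no quotient $S_j$. Hence the heart of $\mu^\sharp_jM$ is $\mu^\sharp_{S_j}\cH_M$. This accounts for all edges leaving a finite heart.

Now let $\cH'=\mu^\sharp_S\cH$ be finite, with $\cH$ arbitrary. As $\langle S\rangle[1]$ is a torsion class of $\cH'$, a non-zero quotient of $S[1]$ has the form $F[1]$ with $F\in\langle S\rangle$. The map $S\to F$ is injective in $\cH$ with cokernel in $\langle S\rangle$, so $S[1]\to F[1]$ is injective in $\cH'$. Thus $S[1]$ is simple, and $\cH$ is the backward tilt of $\cH'$ at it. So an edge arriving at $\cH'$ is determined by a simple of $\cH'$, and the backward mutations give one such edge for each simple.
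\end{proof}

In particular $\SEGp\simeq\EGp(\cD)$. The following lemma extends the orthogonality relation of \cite[Section 3.3]{BQ}.

\begin{lemma}\label{lem_comp}
Let $M\in\SEGp$. The heart $\cH_M$ is compatible with $\cV$ if and only if $M$ has a summand $Y$ with $\thick Y=\cP$. In this case
\[\ol{\cH_M}=\cH_Y,\qquad\cH_M\cap\cV=\cH_{qM},\]
and the simples of $\cH_M$ outside $\cV$ are those dual to the summands of $Y$.
\end{lemma}

\begin{proof}
Let $K$ be a set of simples of $\cH_M$, and let $Y$ be the sum of the summands dual to the other simples. Counting composition factors gives $\thick K=\cD\cap(\thick Y)^\perp$.

We claim that also $\thick Y={}^\perp(\thick K)$ in $\cT$. Let $X$ belong to the right-hand side. After a shift we have $X\in\add M*\dots*\add M[r]$. A minimal right $\add M$-approximation $M^0\to X$ induces a projective cover of the $\End M$-module $\Hom(M,X)$. This module is the top cohomology of $X$, so it has no quotient in $K$. Therefore $M^0\in\add Y$. The cone of $M^0\to X$ lies in ${}^\perp(\thick K)$ and in $\add M[1]*\dots*\add M[r]$, and the claim follows by induction on $r$.

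Taking $M=\Gamma$ gives $\cP={}^\perp\cV$. So in general $\thick K=\cV$ if and only if $\thick Y=\cP$, which proves the criterion and the last assertion. By \eqref{eq_adj}, the functor $\pi$ and the inclusion of $\cV$ are t-exact for the t-structures of $M$, $Y$ and $qM$. This identifies the two hearts.
\end{proof}

\begin{theorem}\label{thm_dual}
The map $Y\mapsto\cH_Y$ is an isomorphism of oriented graphs $\SEGb\simeq\EGb$. Moreover, $\EGb$ is a union of connected components of $\EG(\pvd(e\Gamma e))$ if and only if $\SEGb$ is closed under forward and backward mutation in $\cP$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop_graph} to $e\Gamma e$. Both graphs are full subgraphs, and their vertices correspond by Lemma \ref{lem_comp}.
\end{proof}

\subsection{Compatible hearts as pairs}\label{subsec_pairs}

For silting objects $Y$ of $\cP$ and $N$ of $\per\Gamma_I$, Theorem \ref{thm_IY} gives a unique silting object $M(Y,N)$ of $\cT$ which contains $Y$ and is sent to $N$ by $q$. This is dual to Jin's reduction of simple-minded collections \cite{Ji}. We put
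\[\cR=\{(Y,N)\mid M(Y,N)\in\SEGp\}.\]
By Lemma \ref{lem_comp}, the vertices of $\EGp(\cD,\cV)$ are identified with the elements of $\cR$, and passing to the quotient heart becomes $(Y,N)\mapsto Y$. By (R3), if $(Y,N)\in\cR$ then $(Y,N')\in\cR$ for all $N'$ in the connected component of $N$.

\begin{lemma}\label{lem_edges}
The edges in $E_I$ are the edges $(Y,N)\to(Y,N')$, one for each $(Y,N)\in\cR$ and each forward mutation $N\to N'$. Every other edge of $\EGp(\cD,\cV)$ has the form $(Y,N)\to(\mu^\sharp_jY,N)$, and the middle term $B$ of its triangle \eqref{eq_mut} lies in $\add(Y/Y_j)$.
\end{lemma}

\begin{proof}
The edges in $E_I$ are the mutations at summands outside $Y$, so the first assertion is (R3). Consider an edge $(Y,N)\to(Y',N')$ given by mutating $M=M(Y,N)$ at a summand $Y_j$ of $Y$. Since $Y$ and $Y'$ have equally many summands, the new summand lies in $\cP$. Hence $N'=N$ and $B\in\cP$. The summands of $M$ in $\cP$ are those of $Y$, so $B\in\add(Y/Y_j)$. Thus the triangle is also the mutation triangle of $Y$.
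\end{proof}

In particular $\Phi$ is a map of graphs.

\section{Paths of two-term silting objects}\label{sec_paths}

The functor $q_U$ need not send silting objects to silting objects, so it cannot be applied to an arbitrary path. We first move the path among two-term objects, using the cluster category, and only then apply $q_U$.

\begin{lemma}\label{lem_straight}
Let $M\in\SEGp$, let $L$ be $M$ or $M[-1]$, and let $X$ be an $L$-two-term object such that $\rho X$ is reachable. Then there is a path of $L$-two-term silting objects from $M$ to a silting object containing $X$.
\end{lemma}

\begin{proof}
Choose a path $M=M_0,M_1,\dots,M_r$ with $\rho X\in\add\rho M_r$. Let $T_t$ be the $L$-two-term lift of $\rho M_t$. By Theorem \ref{thm_Amiot}, applied to $M_t$ and to $L$, the object $T_t$ is presilting with $n$ non-isomorphic indecomposable summands, and it shares at least $n-1$ of them with $T_{t+1}$. By Theorem \ref{thm_AIR}, the $T_t$ are silting, and consecutive ones are equal or adjacent. Uniqueness of lifts gives $T_0=M$ and $X\in\add T_r$.
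\end{proof}

\begin{lemma}\label{lem_proj}
Let $L$ be a silting object of $\cT$ containing $U$. If $T$ is an $L$-two-term silting object, then $q_UT$ is a $q_UL$-two-term silting object. Adjacent $L$-two-term silting objects have equal or adjacent images.
\end{lemma}

\begin{proof}
Write $T$ as the cone of $f\colon L_1\to L_0$ with $L_0,L_1\in\add L$. Then
\[\Hom(T,T[1])=\Hom(L_1,L_0)\big/\big(\End(L_0)f+f\End(L_1)\big).\]
The same formula holds for $q_UT$, because $q_UL$ is silting. By (R1), the vanishing of this space passes to $q_UT$. Higher self-extensions of a two-term object vanish, and $q_UT$ generates the quotient. So $q_UT$ is silting.

Let $T$ and $T'$ be adjacent, and let $X$ be the sum of their $n-1$ common summands. The classes of these summands span a subgroup of corank one in $K_0(\cT)$. The group $K_0(\cT)$ surjects onto $K_0(\cT/\thick U)$, whose rank we call $n'$. So $q_UX$ has at least $n'-1$ non-isomorphic indecomposable summands. They are common to $q_UT$ and $q_UT'$, and Theorem \ref{thm_AIR} applies.
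\end{proof}

\begin{prop}\label{prop_path}
Let $M\in\SEGp$ contain $U$, let $L$ be $M$ or $M[-1]$, and let $X$ be an $L$-two-term object such that $\rho X$ is reachable. Then $X$ is contained in a reachable $L$-two-term silting object $T$ such that $q_UT$ is silting and lies in the connected component of $q_UM$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem_proj} to the path of Lemma \ref{lem_straight}. If $L=M[-1]$, use the summand $U[-1]$ of $L$, which defines the same quotient as $U$.
\end{proof}

We also need an explicit lift of $q_UT$. It is given by the usual Bongartz construction.

\begin{lemma}\label{lem_bong}
Let $M$ be a silting object containing $U$, and let $T$ be an $M[-1]$-two-term silting object. Complete a right $\add U$-approximation of $T[1]$ to a triangle
\[T\to\widetilde T\to U^1\to T[1].\]
Then $U\oplus\widetilde T$ is silting, and its image under $q_U$ is $q_UT$.
\end{lemma}

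\begin{proof}
Since $T\in\add M[-1]*\add M$, we have $\Hom(T,U[d])=0$ for $d\geq1$ and $\Hom(U,T[d])=0$ for $d\geq2$. Together with the approximation property, this gives $\Hom(U,\widetilde T[d])=0=\Hom(T,\widetilde T[d])$ for $d\geq1$. As $\widetilde T$ is an extension of $U^1$ by $T$, it follows that $\Hom(\widetilde T,\widetilde T[d])=0=\Hom(\widetilde T,U[d])$ for $d\geq1$. The triangle shows that $U\oplus\widetilde T$ generates $\cT$ and that $q_U\widetilde T\cong q_UT$.
\end{proof}

\section{Reachable hearts of $\pvd(e\Gamma e)$}\label{sec_hearts}

\subsection{Lifting tilts}

We first show that, along an edge of $\EGb$, the heart of the subcategory $\cV$ can be kept fixed.

\begin{prop}\label{prop_product}
Let $(Y,N)\in\cR$, and let $Y'\in\SEGb$ be adjacent to $Y$. Then $(Y',N)\in\cR$.
\end{prop}

\begin{proof}
Put $M=M(Y,N)$. The object $Y'$ is $M$-two-term if it is a forward mutation of $Y$, and $M[-1]$-two-term if it is a backward mutation. Its image in $\cC$ is reachable by assumption. Proposition \ref{prop_path}, with $U=Y$ and $X=Y'$, gives a reachable $T$ containing $Y'$ such that $qT$ is in the component of $N$. Since $T=M(Y',qT)$, we have $(Y',qT)\in\cR$. Hence $(Y',N)\in\cR$.
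\end{proof}

\begin{cor}
Every heart in the connected component of $\modules(eJe)$ in $\EGb$ is the quotient of a unique compatible heart $\cH\in\EGp(\cD)$ with $\cH\cap\cV=\modules J(Q_I,W_I)$.
\end{cor}

\begin{proof}
Start from $(e\Gamma,\Gamma_I)\in\cR$, and apply Proposition \ref{prop_product} and Lemma \ref{lem_comp}.
\end{proof}

The two lifts given by Proposition \ref{prop_product} need not be adjacent. The next result decides when adjacent lifts exist.

\begin{prop}\label{prop_lift}
Let $Y\to Y'=\mu^\sharp_jY$ be an edge of $\SEGb$, and let $\ol S\in\cH_Y$ be the simple dual to $Y_j$.
\begin{enumerate}
\item If some edge of $\EGp(\cD,\cV)$ lies over $Y\to Y'$, then $\ol S$ is rigid.
\item If $\ol S$ is rigid and $(Y,N)\in\cR$, then there is an edge $(Y,N_1)\to(Y',N_1)$ with $N_1$ in the connected component of $N$.
\end{enumerate}
\end{prop}

\begin{proof}
Let
\[Y_j\xrightarrow{\ a\ }B\longrightarrow X\xrightarrow{\ \epsilon\ }Y_j[1]\]
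be the mutation triangle of $Y$. The simple $\ol S$ is rigid if and only if the quiver of $\End Y$ has no loop at $j$. This holds if and only if every radical endomorphism of $Y_j$ factors through $\add(Y/Y_j)$, or equivalently through $a$.

\smallskip
(1) Let $M$ be the source of the lifted edge. By Lemma \ref{lem_edges}, the map $a$ is a left $\add(M/Y_j)$-approximation. The quiver of $\End M$ has no loops, so every radical endomorphism of $Y_j$ factors through $a$.

\smallskip
(2) By rigidity and the approximation property,
\begin{equation}\label{eq_rad}
\text{every radical morphism from $Y_j$ to an object of $\add Y$ factors through $a$.}
\end{equation}

\emph{Step 1: the choice of $N_1$.} Put $M=M(Y,N)$. The object $\rho X$ is reachable because $Y'\in\SEGb$. Although $X$ itself is $M$-two-term, we use the $M[-1]$-two-term lift of $\rho X$. Proposition \ref{prop_path}, with $U=Y$, gives an $M[-1]$-two-term silting object $T$ such that $\rho X\in\add\rho T$ and $N_1:=qT$ is in the component of $N$. Put $M_1=M(Y,N_1)$. By Lemma \ref{lem_bong} there is a triangle
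\begin{equation}\label{eq_bong}
T\to\widetilde T\to Y^1\to T[1]
\end{equation}
with $Y^1\in\add Y$ and $\add M_1=\add(Y\oplus\widetilde T)$.

\emph{Step 2: the map $a$ is a left $\add(M_1/Y_j)$-approximation.} Let $Z$ be an indecomposable summand of $M_1$ which is not in $\add Y$, and let $h\colon Y_j\to Z$. We must factor $h$ through $a$. Since $\rho$ is fully faithful on $\add M_1$, we may work in $\cC$, and we omit $\rho$ from the notation. It suffices to show that
\[v:=h[1]\circ\epsilon\in\Hom_\cC(X,Z[1])\]
is zero.

Let $u\in\Hom_\cC(Z,X[1])$. We have $\Hom_\cC(T,X[1])=0$, since $T$ has no self-extensions in $\cC$ and contains $X$ there. So by \eqref{eq_bong} every morphism $\widetilde T\to X[1]$ factors through $Y^1$. As $Z$ is a summand of $\widetilde T$, we can write $u=u'f$ with $f\colon Z\to Y^1$. The composite $fh\colon Y_j\to Y^1$ is radical, because it passes through $Z\not\cong Y_j$. By \eqref{eq_rad} it factors through $a$. Since $a[1]\circ\epsilon=0$, we get
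\[u[1]\circ v=u'[1]\circ(fh)[1]\circ\epsilon=0.\]
The 2-Calabi-Yau pairing between $\Hom_\cC(Z,X[1])$ and $\Hom_\cC(X,Z[1])$ is non-degenerate, and it is obtained by applying a linear form to the composite $u[1]\circ v$. Therefore $v=0$.

\emph{Step 3.} By Step 2, mutating $M_1$ at $Y_j$ replaces $Y_j$ by $X$. The result contains $Y'$ and is sent to $N_1$ by $q$, so it is $M(Y',N_1)$.
\end{proof}

\subsection{The exchange graph $\EGb(\pvd(e\Gamma e))$}

\begin{theorem}\label{thm_quot}
The image of $\Phi$ is $\EGr$. Each connected component of $\EGp(\cD,\cV)/E_I$ is mapped isomorphically onto a connected component of $\EGr$. If $\SEG(\per\Gamma_I)$ is connected, then $\Phi$ is an isomorphism onto $\EGr$.
\end{theorem}

\begin{proof}
We identify $\EGb$ with $\SEGb$ by Theorem \ref{thm_dual}. By Lemma \ref{lem_edges}, a vertex of $\EGp(\cD,\cV)/E_I$ is a pair $(Y,\cN)$, where $\cN$ is a connected component of $\SEG(\per\Gamma_I)$ and $\{Y\}\times\cN\subset\cR$. The same lemma shows that $\cN$ is constant along edges.

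Fix $\cN$, and let $G_\cN$ be the full subgraph of $\EGr$ on the objects $Y$ with $\{Y\}\times\cN\subset\cR$. By Proposition \ref{prop_product}, it is a union of connected components of $\EGr$. By Proposition \ref{prop_lift}, there is an edge $(Y,\cN)\to(Y',\cN)$ if and only if $Y\to Y'$ is an edge of $G_\cN$. Hence
\[\EGp(\cD,\cV)/E_I\ \simeq\ \coprod_{\cN}G_\cN,\]
and $\Phi$ is the inclusion on each $G_\cN$. The graphs $G_\cN$ cover $\EGr$, by the definition of $\EGb$. All three assertions follow.
\end{proof}

\begin{rmk}\label{rmk_open}
The map $\Phi$ is injective if and only if any two reachable silting objects containing the same $Y\in\SEGb$ are connected by mutations that keep $Y$. We do not know whether this always holds. The cluster category does not see a possible failure. Indeed, let $M$ and $M'$ be two such objects, and let $T$ be the $M$-two-term lift of $\rho M'$. It contains $Y$, and by Proposition \ref{prop_path} and (R3) it is connected to $M$ by mutations that keep $Y$. So the remaining question concerns two completions $T$ and $M'$ with the same image in $\cC$.
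\end{rmk}

\section{Reddening sequences and Dynkin subquivers}\label{sec_red}

\subsection{Closure under simple tilts}

We begin with a criterion for a single tilt.

\begin{prop}\label{prop_local}
Let $M\in\SEGp$ contain a silting object $Y=Y_j\oplus U$ of $\cP$, with $Y_j$ indecomposable. Then $\mu^\sharp_jY\in\SEGb$ if and only if $q_UY_j[1]$ is contained in a silting object of the connected component of $q_UM$. The same holds for $\mu^\flat_jY$ and $q_UY_j[-1]$.
\end{prop}

\begin{proof}
The mutation triangle gives $q_UY_j^\sharp\cong q_UY_j[1]$. If $\mu^\sharp_jY\in\SEGb$, then Proposition \ref{prop_path} with $L=M$ and $X=\mu^\sharp_jY$ provides the required silting object. Conversely, by (R3) such a silting object equals $q_UM'$ for a reachable $M'$ containing $U$. By (R2), $M'$ contains $Y_j^\sharp$. For the backward mutation, use $L=M[-1]$.
\end{proof}

The category $\cT/\thick U$ belongs to a full subquiver of the quiver of $M$, namely the one on $j$ and the vertices whose simples lie in $\cV$. So the criterion involves only this subquiver.

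\begin{theorem}\label{thm_red}
The following are equivalent.
\begin{enumerate}
\item The quiver $Q$ has a reddening sequence.
\item For every $I$, the graph $\EGb$ is a union of components of $\EG(\pvd(e\Gamma e))$.
\item This holds for every $I$ of the form $Q_0\setminus\{j\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). The shift is an automorphism of $\SEG(\cT)$, and $\Gamma[1]\in\SEGp$. So $\SEGp$ is stable under all shifts. Let $M$, $Y$ and $U$ be as in Proposition \ref{prop_local}. Apply Proposition \ref{prop_path} with $L=M$ and $X=M[1]$, and then with $L=X=M[-1]$. In both cases $T=X$, so $q_UM[1]$ and $q_UM[-1]$ lie in the component of $q_UM$. By Proposition \ref{prop_local}, both mutations of $Y$ at $Y_j$ are in $\SEGb$. Now use Theorem \ref{thm_dual}.

(2)$\Rightarrow$(3) is clear.

(3)$\Rightarrow$(1). For $I=Q_0\setminus\{j\}$, the object $P_j$ is a vertex of $\SEGb$, and its forward mutation is $P_j[1]$. So $\rho P_j[1]$ is reachable for every $j$. Number the vertices from $1$ to $n$. We show by induction on $j$ that $\rho(P_1\oplus\dots\oplus P_j)[1]$ is reachable. This step is the categorical form of a compatibility theorem of Cao and Li \cite{CL}.

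Suppose that $\rho(P_1\oplus\dots\oplus P_{j-1})[1]\cong\rho U$ for a summand $U$ of some $M\in\SEGp$. Let $X$ be the $M$-two-term lift of $\rho P_j[1]$. The image of $U\oplus X$ in $\cC$ is a summand of $\rho\Gamma[1]$, so $U\oplus X$ is presilting by Theorem \ref{thm_Amiot}. Proposition \ref{prop_path} gives a silting object $T$ containing $X$ such that $q_UT$ is in the component of $q_UM$. By (R3) we have $q_UT=q_UM'$ for a reachable $M'$ containing $U$. By (R2), $M'$ also contains $X$. This completes the induction.

Thus $\rho\Gamma[1]$ is reachable. Lemma \ref{lem_straight}, with $M=L=\Gamma$ and $X=\Gamma[1]$, gives a path of $\Gamma$-two-term silting objects from $\Gamma$ to $\Gamma[1]$. This is a reddening sequence.
\end{proof}

\begin{example}\label{ex_markov}
The Markov quiver is the oriented triangle with doubled arrows. With Labardini-Fragoso's potential \cite{LF} it is non-degenerate and Jacobi-finite, and $\rho\Gamma[1]$ is not reachable \cite[Example 4.3]{Pl}. By Theorem \ref{thm_red}, statement (b) fails for a subquiver with two vertices.
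\end{example}

\subsection{Dynkin subquivers}

The lifting procedure in the next proof is an algebraic counterpart of the flips in \cite[Section 5.1]{BQ}.

\begin{theorem}\label{thm_dynkin}
Suppose that each component of $Q_I$ is mutation equivalent to a Dynkin quiver. Then $\Phi$ is an isomorphism onto $\EGb$, and $\EGb$ is a union of connected components of $\EG(\pvd(e\Gamma e))$.
\end{theorem}

\begin{proof}
The restricted potential $W_I$ is non-degenerate \cite{LF}. By \cite[Corollary 1.6]{AMY}, applied to each component, $\per\Gamma_I$ is silting-discrete. In particular there are only finitely many silting objects between any $N$ and $N[1]$, and $\SEG(\per\Gamma_I)$ is connected \cite{Ai}. By Theorem \ref{thm_quot}, it remains to show that every forward or backward simple tilt of a vertex of $\EGb$ lifts to an edge of $\EGp(\cD,\cV)$. We treat forward tilts; the other case is dual.

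Let $\cH$ be a reachable compatible heart, put $\cK=\cH\cap\cV$, and let $S\notin\cV$ be a simple of $\cH$. Start with $\cH_0=\cH$. As long as $\cH_t$ has a simple $R\in\cV$ with $\Ext^1(R,S)\neq0$, put $\cH_{t+1}=\mu^\sharp_R\cH_t$. These edges are in $E_I$, so each $\cH_t$ is compatible and has the same quotient as $\cH$. There are no $2$-cycles, so $\Ext^1(S,R)=0$, and $S$ remains simple at each step by \eqref{eq_stay}.

We claim that $\cK_t=\cH_t\cap\cV$ is intermediate, meaning that its aisle lies between those of $\cK[1]$ and $\cK$. Assume this for $t$. Then $\cK_t$ is a tilt of $\cK$ at a torsion pair, so its simple $R$ lies in $\cK$ or in $\cK[1]$. In the second case $\Ext^1(R,S)=\Hom(R[-1],S)=0$, since objects of $\cK$ have no composition factor $S$ in $\cH$. So $R\in\cK$. Then the aisle of $\cK[1]$ has no non-zero morphism to $R$, and it is still contained in the aisle of $\cK_{t+1}$. This proves the claim.

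The aisles of the $\cK_t$ decrease strictly, and there are finitely many intermediate finite hearts. So the procedure stops, at a heart $\cH_t$ with $\Ext^1(R,S)=0$ for all simples $R$ of $\cK_t$. By \eqref{eq_stay} these remain simple in $\mu^\sharp_S\cH_t$, which is therefore compatible with $\cV$. By Lemma \ref{lem_edges}, the edge $\cH_t\to\mu^\sharp_S\cH_t$ lies over the forward tilt of $\ol{\cH}$ at $\pi S$.
\end{proof}

To see the limits of this theorem we produce non-rigid simples.

\begin{lemma}\label{lem_triangle}
Suppose that the full subquiver of $Q$ on three vertices $j,u,v$ is an oriented cycle with $b\geq1$ arrows $j\to u$, $c\geq1$ arrows $u\to v$ and $a\geq1$ arrows $v\to j$. If $abc\geq a^2+b^2$, then $e_jJe_j\neq\kk$.
\end{lemma}

\begin{proof}
Factor out of $J$ the other vertices and all paths of length at least four. The remaining relations are the cyclic derivatives of the cubic part $W_3$ of the restricted potential. The cycles of length three at $j$ span a space of dimension $abc$. Composing paths from left to right, the relations among them are spanned by
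\[(\del_\alpha W_3)\,\alpha'\quad\text{and}\quad\beta'\,(\del_\beta W_3),\]
where $\alpha,\alpha'\colon v\to j$ and $\beta,\beta'\colon j\to u$ are arrows. These $a^2+b^2$ elements are linearly dependent, because $\sum_\alpha(\del_\alpha W_3)\alpha=\sum_\beta\beta(\del_\beta W_3)$. So some cycle of length three at $j$ is non-zero in $J$.
\end{proof}

\begin{theorem}\label{thm_sharp}
Let $Q$ be connected with at least three vertices. Statements \textup{(a)} and \textup{(b)} hold for all quivers with potential in the mutation class of $(Q,W)$ and all $I$ if and only if $Q$ is mutation equivalent to a Dynkin quiver.
\end{theorem}

\begin{proof}
By \cite{FZ}, a connected quiver is mutation equivalent to a Dynkin quiver if and only if no quiver in its mutation class has a multiple arrow. This property passes to full subquivers, so one implication follows from Theorem \ref{thm_dynkin}.

For the other, we may assume that $Q$ has a multiple arrow. Choose a connected full subquiver with three vertices containing it. We mutate at these vertices until Lemma \ref{lem_triangle} applies.

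If the subquiver is acyclic, we may assume, after mutating at a leaf if necessary, that it contains a path of length two. Mutation at the middle vertex of the path gives an oriented cycle, which still has a multiple arrow. So consider an oriented cycle with multiplicities $x\leq y\leq z$ and $z\geq2$, and let $j$ be the vertex opposite to the $z$ arrows. The inequality $xyz\geq x^2+y^2$ holds if $x\geq2$, and also if $x=1$ and $z>y$. In the remaining case the multiplicities are $(1,y,y)$ with $y\geq2$. Mutation at the vertex between the two multiple arrows gives a cycle with multiplicities $(y,y,y^2-1)$, which belongs to the first case.

We may thus assume that $e_jJe_j\neq\kk$. Take $I=Q_0\setminus\{j\}$. The silting objects of $\cP$ are the shifts of $P_j$ \cite[Theorem 2.26]{AI}, and $\End P_j=e_jJe_j$. So no vertex of $\EGb$ has a rigid simple, and by Theorem \ref{thm_quot} the graph $\EGp(\cD,\cV)/E_I$ has no edges. On the other hand, $\EG(\pvd(e\Gamma e))$ contains the edge $\cH_{P_j}\to\cH_{P_j[1]}$. Hence (a) and (b) cannot both hold.
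\end{proof}

\begin{example}\label{ex_annulus}
Let $Q$ have arrows $\beta\colon j\to u$, $\gamma_1,\gamma_2\colon u\to v$ and $\alpha\colon v\to j$, and let $W=\beta\gamma_1\alpha$. This quiver with potential comes from a triangulation of the annulus with three marked points. Take $I=\{u,v\}$. Then $eJe=\kk[x]/(x^2)$ with $x=\beta\gamma_2\alpha$.

The quiver is mutation equivalent to an acyclic one, so it has a reddening sequence. By Theorem \ref{thm_red}, the graph $\EGb$ is the oriented line formed by the shifts of $\modules(eJe)$. By Theorem \ref{thm_quot}, none of its edges lifts, and (a) fails. Here cutting along the arc $j$ leaves an annulus rather than a union of polygons. So some condition on $I$, such as the polygon condition used in its proof, is needed in \cite[Theorem 1.1]{BQ} even for unpunctured surfaces.
\end{example}

\providecommand{\del}{\partial}

\end{document}
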